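\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\title[The Hom order over tame algebras]{The Hom order and degenerations of modules over tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\lext}{\leq_{\mathrm{ext}}}
\newcommand{\ldeg}{\leq_{\mathrm{deg}}}
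\newcommand{\lhom}{\leq_{\mathrm{hom}}}


\begin{document}

\begin{abstract}
When a module over a finite dimensional algebra degenerates, the dimensions of its
homomorphism spaces can only grow. The converse holds for representation-finite algebras
and for tame quivers, but fails for some tame algebras. We show that it holds asymptotically
for every tame algebra over an algebraically closed field: $M$ precedes $N$ in the Hom order
if and only if $M^n$ degenerates to $N^n$ up to direct summands of dimension $o(n)$.
We also show that over every tame algebra the Hom order is given by finitely many linear
inequalities on the multiplicities of prescribed summands, can be tested on modules of
bounded dimension, and is decidable. No classification of indecomposable modules is used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$.
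The $A$-module structures on $k^d$ are the points of an affine variety $mod(A,d)$, and the
isomorphism classes are the orbits of $GL_d(k)$. One writes $M\ldeg N$ if $N$ lies in the
closure of the orbit of $M$. Two more elementary orders bound this one from either side.
The order $\lext$ is generated by the relations $E\lext U\oplus V$ for short exact sequences
$0\to U\to E\to V\to 0$. The relation $M\lhom N$ means that $\dim M=\dim N$ and that
$[X,M]\leq[X,N]$ for all modules $X$, where $[X,Y]=\dim\Hom_A(X,Y)$. One has
$$M\lext N\;\Rightarrow\;M\ldeg N\;\Rightarrow\;M\lhom N.$$

By results of Riedtmann and Zwara \cite{R,Z00}, the middle relation is equivalent to the
existence of an exact sequence $0\to Z\to Z\oplus M\to N\to0$. This description was carried
over to triangulated categories by Jensen, Su and Zimmermann \cite{JSZ} and by Yoshino
\cite{Y}, and was developed by Saor\'\i n and Zimmermann \cite{SZ1,SZ2}. It involves an
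unknown object $Z$, and so it is not a numerical criterion. How much of the degeneration order
is seen by the numbers $[X,M]$ has been a basic question since \cite{R}; see the survey \cite{Sm}.

The orders $\ldeg$ and $\lhom$ agree for representation-finite algebras \cite{Z99}, and all
three orders agree for Dynkin and extended Dynkin quivers \cite{B96,B95,Z98}. On the other hand,
Carlson's example in \cite{R} shows that $\ldeg$ and $\lhom$ differ for the tame algebra
$k[x,y]/(x^2,y^2)$. Further comparisons in particular situations can be found in
\cite{DKMV,DM,Ma}. The positive results just quoted rest on detailed knowledge of the module
category, which is not available for a general tame algebra.

We show that for all tame algebras the difference between the three orders disappears in large
direct powers. Let $S$ be the semisimple module with the same composition factors as ${}_AA$.

\begin{Theorem}\label{main1}
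Let $A$ be tame, and let $M$ and $N$ be modules with the same composition factors.
The following assertions are equivalent.
\begin{enumerate}
\item $M\lhom N$.
\item There are integers $r_n\geq0$ with $r_n/n\to0$ such that
$M^n\oplus A^{r_n}\ldeg N^n\oplus S^{r_n}$ for all $n$.
\item There are integers $r_n\geq0$ with $r_n/n\to0$ such that
$M^n\oplus A^{r_n}\lext N^n\oplus S^{r_n}$ for all $n$.
\end{enumerate}
\end{Theorem}

The extra summands cannot be omitted, even for gentle algebras (Example~\ref{example}).
We do not decide here whether they can be replaced by one common summand on both sides.
For tame blocks of group algebras the theorem expresses the Hom order through the triangle
degeneration of \cite{JSZ,Y,SZ2} (Corollary~\ref{stable}).

The definition of the Hom order involves test modules $X$ of unbounded dimension.
Our second result says that in the tame case it is nevertheless a finite condition.

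\begin{Theorem}\label{main2}
Let $A$ be tame.
\begin{enumerate}
\item For any modules $G_1,\dots,G_m$ the set of all $\gamma\in\mathbb R^m$ such that
$\sum_i\gamma_i[X,G_i]\geq0$ for every module $X$ is a rational polyhedral cone.
\item For each $d$ there is $d'$ such that two modules $M,N$ of dimension $d$ satisfy
$M\lhom N$ as soon as $[X,M]\leq[X,N]$ for all $X$ of dimension at most $d'$.
\item If $A$ is given over a computable subfield of $k$, then $d'$ can be computed from $A$ and $d$.
The Hom order between modules given over this subfield is decidable.
\end{enumerate}
\end{Theorem}

Assertion (1) fails for every wild quiver, as follows from a recent theorem of Sun \cite{Sun};
see Remark~\ref{wild}. By (2), the relations $\leq_n$ of Forbregd, Nornes and Smal\o\ \cite{FNS},
which compare the ranks of all $n\times n$ matrices over $A$, agree with the Hom order in a given
dimension once $n$ is large.

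Both theorems come from one structural result, Theorem~\ref{cut}. It says that a module without
small direct summands has a submodule of bounded codimension which splits off a piece of roughly
any prescribed dimension. Approximate decompositions of finite dimensional modules were introduced by
Elek \cite{El} under the name of amenability. He obtained them for string algebras, and Eckert
\cite{E1,E2} for tame concealed and clannish algebras. For Theorem~\ref{main1} we need modules
of infinite dimension, and for Theorem~\ref{main2} we need a codimension which does not depend on
the size of the piece. We use the classical reduction of matrix problems \cite{Dr,CB90,Se},
together with a tangent space computation which compares an arbitrary reduced problem with
the five subspace problem.

Section~\ref{review} collects the results that we quote. Section~\ref{cutsection} proves
Theorem~\ref{cut}. Theorem~\ref{main1} is deduced in Section~\ref{asymptotic} and
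Theorem~\ref{main2} in Section~\ref{finite}. The last two sections are independent of each other.

\section{Review of degenerations, tame algebras and rank functions}\label{review}

A \emph{module} is a finite dimensional left $A$-module, and a \emph{large module} is a left
$A$-module of arbitrary dimension. We put $a=\dim A$ and $D=\Hom_k(-,k)$.
Representation-finite algebras count as tame.

\subsection{Elementary estimates}
The relation $\lext$ is compatible with direct sums. We have $X\lext\gr X$, where $\gr X$ is the
semisimple module with the composition factors of $X$. If $n=\dim X$ and $\Omega X$ is the
kernel of an epimorphism $A^n\to X$, then
\begin{equation}\label{unit}
A^n\lext X\oplus\Omega X\lext S^n.
\end{equation}

For a module $G$ put $t_G=DG\otimes_A-$. Then $\dim t_G(X)=[X,G]$ for every module $X$.
Let $X'$ be a submodule of codimension at most $c$ in a large module $X$, and let $Q=X/X'$.
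The exact sequence for $\operatorname{Tor}$ and the inclusion
$\operatorname{Tor}^A_1(DG,Q)\subseteq t_G(\Omega Q)$ show that
\begin{equation}\label{tor}
\text{kernel and cokernel of }t_G(X')\to t_G(X)\text{ have dimension at most }ac\dim G.
\end{equation}

\subsection{Tame algebras}
We use two properties of a tame algebra $A$. Both hold also for $A^{op}$, which is again tame.

\begin{itemize}
\item[(T1)] For every $e$ there is a constructible subset of $mod(A,e)$ of dimension at most $e$
which meets every orbit \cite{dlP}.
\item[(T2)] For every $e$ there are finitely many rings $R_i=k[x,h_i^{-1}]$ and $A$-$R_i$-bimodules
$B_i$, free of finite rank over $R_i$, with the following properties. The functors
$B_i\otimes_{R_i}-$ preserve indecomposability, non-isomorphism and Auslander-Reiten sequences.
All but finitely many indecomposable modules of dimension at most $e$ are of the form
$B_i(\alpha,n):=B_i\otimes_{R_i}R_i/(x-\alpha)^n$. This is due to Crawley-Boevey \cite{CB88}, \cite[Section 5]{CB91}.
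\end{itemize}

\begin{Lemma}\label{parameters}
Let $A$ be tame, let $P^1,P^0$ be projective modules, and let $Z$ be an affine subspace of
$\Hom_A(P^1,\rad P^0)$. Then some orbit of $\operatorname{Aut}P^1\times\operatorname{Aut}P^0$
meets $Z$ in a set of dimension at least $\dim Z-\dim P^0$.
\end{Lemma}

\begin{proof}
On a dense open subset $Z'$ of $Z$ the cokernel is given by a morphism $Z'\to mod(A,e)$ with
$e\leq\dim P^0$. Let $Y$ be the set in (T1). The constructible set of pairs $(z,y)\in Z'\times Y$
with $\coker z\cong y$ maps onto $Z'$. Hence one of its fibres over $Y$ has dimension at least
$\dim Z-e$. Each element of $Z$ is the direct sum of a minimal projective presentation and a map
$P\to0$. Therefore elements with isomorphic cokernels lie in one orbit.
\end{proof}

In the situation of (T2) we have the Auslander-Reiten sequences
$$0\to B_i(\alpha,n)\to B_i(\alpha,n-1)\oplus B_i(\alpha,n+1)\to B_i(\alpha,n)\to0.$$
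So, for any module $Y$, the numbers $[Y,B_i(\alpha,n)]$ and $[B_i(\alpha,n),Y]$ are affine functions
of $n$ for $n\geq\dim Y$. If $Y$ has no summand of the form $B_i(\alpha,n')$, they are linear in $n\geq0$.
Letting $n$ tend to infinity we get in this case
\begin{equation}\label{generic}
[B_i(\alpha,n),Y]=n\rho_i(Y),
\end{equation}
where $\rho_i(Y)$ is the rank of the finitely generated $R_i$-module $DY\otimes_AB_i$.
The right hand side does not depend on $\alpha$.

\subsection{Rank functions}\label{rankfunctions}
A \emph{rank function} is a real valued function $\lambda$ on isomorphism classes of modules which
is additive on direct sums and satisfies
$$\lambda(U)\leq\lambda(E)\leq\lambda(U)+\lambda(V)$$
for every exact sequence $0\to U\to E\to V\to0$. Up to duality and normalisation these are the
Sylvester module rank functions of \cite{Sch}. The functions $[X,-]$ are examples. Since $G$ embeds in
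$(DA)^{\dim G}$, we have $0\leq\lambda(G)\leq\lambda(DA)\dim G$.

Let $\mathcal F$ be the abelian category of finitely presented functors from modules to vector spaces.
We recall some standard facts; see \cite{CB92} and \cite[Chapters 10 and 12]{Pr}.
Every $F\in\mathcal F$ has an injective resolution $0\to F\to t_{G_0}\to t_{G_1}\to t_{G_2}\to0$
induced by an exact sequence $0\to G_2\to G_1\to G_0$. Hence
$$\lambda(F):=\lambda(G_0)-\lambda(G_1)+\lambda(G_2)$$
is well defined, non-negative, and additive on short exact sequences in $\mathcal F$.
The functors with $\lambda(F)=0$ form a Serre subcategory, which is proper if $\lambda\neq0$.

The functors in $\mathcal F$ extend to large modules by direct limits, and evaluation at a large module
is exact on $\mathcal F$. For every proper Serre subcategory of $\mathcal F$ there is a non-zero large
module on which all its members vanish \cite{He,Kr}.

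\section{Cutting modules over a tame algebra}\label{cutsection}

In this section we prove the following result. The constant $c$ keeps its meaning in the rest of the paper.

\begin{Theorem}\label{cut}
Let $A$ be tame and put $c=150a^4$. For every integer $s\geq1$ and every non-zero large module $X$,
one of the following holds.
\begin{enumerate}
\item[(a)] $X$ has a non-zero direct summand $L$ with $\dim L\leq cs$.
\item[(b)] $X$ has a submodule $L\oplus C$ of codimension at most $c$ with $s\leq\dim L\leq cs$.
\end{enumerate}
\end{Theorem}

\subsection{Generalities on matrix problems}
We use a concrete form of the bimodule problems of \cite{CB90}.
A \emph{presentation} $X$ is a homomorphism $\varphi_X:X^1\to X^0$ of large projective modules with
image in $\rad X^0$. It is \emph{finite} if both terms are finite dimensional, and then its size $|X|$
is the number of indecomposable summands of $X^1\oplus X^0$. Put
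\begin{align*}
\K_0(X,Y)&=\Hom_A(X^1,Y^1)\times\Hom_A(X^0,Y^0),\\
\M_0(X,Y)&=\Hom_A(X^1,\rad Y^0).
\end{align*}
Then $\M_0$ is a bimodule over the category $\K_0$, and $\partial f=\varphi_Yf-f\varphi_X$ defines a
derivation $\K_0\to\M_0$. Its kernel consists of the morphisms of presentations.
An element of $\M_0$ is \emph{thin} if it factors through an indecomposable projective module.
It has \emph{width at most $r$} if it is a sum of at most $r$ thin maps.

Suppose that we are given finitely many finite presentations $T_i$, called \emph{tiles}, and subspaces
$\K(T_i,T_j)\subseteq\K_0(T_i,T_j)$ and $\M(T_i,T_j)\subseteq\M_0(T_i,T_j)$. For families
$X=(X_i)$ and $Y=(Y_i)$ of vector spaces of arbitrary dimension put
$$\K(X,Y)=\bigoplus_{i,j}\K(T_i,T_j)\otimes\Hom_k(X_i,Y_j),$$
and similarly for $\M$. A \emph{representation} is such a family $X$ with an element $\mu_X\in\M(X,X)$.
We regard it as the presentation on $\bigoplus_iT_i\otimes X_i$ given by
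$\varphi_X=\bigoplus_i\varphi_{T_i}\otimes1+\mu_X$.

\begin{Def}
These data form a \emph{matrix problem} if the following conditions hold.
\begin{itemize}
\item[(P1)] $\K$ is a subcategory of $\K_0$ in which the tiles are pairwise non-isomorphic and have
local endomorphism algebras, and $\M$ is a $\K$-bimodule containing $\partial\K$.
\item[(P2)] If $X,Y$ are finite representations and $f\in\K_0(X,Y)$ satisfies
$\partial f\in\M(X,Y)$, then $f\in\K(X,Y)$.
\item[(P3)] There is a chain of subbimodules $\M=\M^1\supset\M^2\supset\dots\supset0$ with
$\M^l=\M^{l+1}\oplus k\xi_l$, where $\xi_l$ is a thin map between tiles.
\end{itemize}
\end{Def}

The \emph{initial problem} has the tiles $P\to0$ and $0\to P$, for $P$ indecomposable projective, with
$\K=\K_0$ and $\M=\M_0$. Every large module has a minimal projective presentation, and is thus the
cokernel of a representation of the initial problem.

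Fix a matrix problem, let $\M'$ be $\M^1$ or $\M^2$, and put
$$\K'(X,Y)=\{f\in\K(X,Y)\mid\partial f\in\M'(X,Y)\}$$
for representations $X,Y$. This is a subcategory, because $\partial$ is a derivation.

\begin{Lemma}\label{newproblem}
Any finite set of finite representations which are pairwise non-isomorphic in $\K'$, and have local
endomorphism algebras there, forms a matrix problem together with $\K'$ and $\M'$.
\end{Lemma}

\begin{proof}
(P1) is clear. Let $X,Y$ be finite representations for the new data, and let $\partial f\in\M'(X,Y)$.
They are also representations of the old problem, so $f\in\K(X,Y)$. Replacing $X$ and $Y$ by the underlying
direct sums of new tiles changes $\partial f$ by an element of $\M'$. Hence all components of $f$ between
new tiles lie in $\K'$, which is (P2).

The radical of $\K$ annihilates $\M^l/\M^{l+1}$. If $\xi_l\in\M(T_i,T_j)$, the value of this quotient at
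$(X,Y)$ is therefore $\xi_l\otimes\Hom_k(X_i,Y_j)$, with $\K$ acting through the functors
$X\mapsto X_i$ and $Y\mapsto Y_j$. On the new tiles these two functors are finite dimensional modules
over a basic algebra, so they have composition series with one dimensional factors. In adapted bases
the thin maps $\xi_l\otimes e_{pq}$, with the matrix units $e_{pq}$ in lexicographic order, give (P3).
\end{proof}

\subsection{The bound imposed by tameness}
In this subsection $A$ is tame and $T$ is a finite representation such that $R:=\K'(T,T)$ is local.

\begin{Prop}\label{four}
There is a left $\K$-submodule $V$ of $\M'(T,-)$, generated by at most four thin maps from $T$ to tiles,
such that
$$\M'(T,X)\subseteq V(X)+\partial\K(T,X)$$
for every representation $X$.
\end{Prop}

\begin{proof}
As in the last proof, composition series of the multiplicity spaces of $T$ over $R$ give a chain of
$\K$-$R$-bimodules $\M'(T,-)=\cN^1\supset\cN^2\supset\dots\supset0$ with
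$\cN^l=\cN^{l+1}\oplus k\eta_l$, where $\eta_l$ is a thin map from $T$ to a tile.

Put $V_0=0$. If $V_{p-1}$ does not satisfy the required inclusion, let $l_p$ be the least $l$ such that
$$\cN^l(X)\not\subseteq V_{p-1}(X)+\partial\K(T,X)+\cN^{l+1}(X)$$
for some representation $X$, and put $V_p=V_{p-1}+\K\eta_{l_p}$. Then $l_1<l_2<\cdots$.
We assume that $l_5$ is defined and derive a contradiction.

\emph{Step 1: Finite witnesses.}
For each $p\leq5$ there are a representation $X$, a vector $y$ in one of its multiplicity spaces, and
a linear form $\psi$ on $\M(T,X)$ which vanishes on the right hand side above for $l=l_p$ and satisfies
$\psi(\eta_{l_p}\otimes y)=1$. Since $\M(T,X)=\bigoplus_j\M(T,T_j)\otimes X_j$, the form $\psi$ factors
through finite dimensional quotients $\pi_j:X_j\to Y_j$. Choose sections $\iota_j$ and put
$\mu_Y=\pi\mu_X\iota$. For $f\in\K(T,Y)$ we then have $\partial f=\pi\,\partial(\iota f)$.
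We thus obtain a finite representation $Y^{(p)}$, an element
$\theta_p=\eta_{l_p}\otimes\pi y$, and a linear form $\psi_p$ on $\M(T,Y^{(p)})$ with
$$\psi_p(\theta_p)=1,\qquad
\psi_p\bigl(V_{p-1}(Y^{(p)})+\partial\K(T,Y^{(p)})+\cN^{l_p+1}(Y^{(p)})\bigr)=0.$$
If $q\neq p$ and $h\in\K(Y^{(q)},Y^{(p)})$, then $h\theta_q$ lies in $V_{p-1}$ for $q<p$ and in
$\cN^{l_p+1}$ for $q>p$. Also $\theta_p\rad R\subseteq\cN^{l_p+1}$. Hence
\begin{equation}\label{orthogonal}
\psi_p(h\theta_q)=0\quad(q\neq p),\qquad\psi_p(\theta_p\rad R)=0.
\end{equation}

\emph{Step 2: Too many parameters.}
For $z=(z_p)\in Z:=\Hom_k(k^{2n},k^n)^5$ let $W_z$ be the representation obtained from the direct sum
$$(T\otimes k^{2n})\oplus\bigoplus_{p=1}^5(Y^{(p)}\otimes k^n)$$
by adding $\sum_p\theta_p\otimes z_p$ to its structure map. We number the six summands by $0,\dots,5$.
Thus $Z$ is an affine space of presentations, of dimension $10n^2$.
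The stabiliser of $W_z$ is open in the kernel of $\partial$, so the tangent space to the orbit of $W_z$
is $\partial\K_0(W_z,W_z)$.

Suppose that $\dot z\in Z$ is tangent to this orbit, say $\sum_p\theta_p\otimes\dot z_p=\partial f$.
By (P2) all blocks $f_{pq}$ of $f$ belong to $\K$. The blocks $(0,0)$ and $(p,0)$ of the equation are
\begin{align*}
0&=\partial f_{00}-\sum_{q\geq1}f_{0q}(\theta_q\otimes z_q),\\
\theta_p\otimes\dot z_p&=\partial f_{p0}+(\theta_p\otimes z_p)f_{00}-\sum_{q\geq1}f_{pq}(\theta_q\otimes z_q).
\end{align*}
The first equation shows that $f_{00}\in R\otimes\End(k^{2n})$. Let $g_0\in\End(k^{2n})$ be its class
modulo $\rad R$. Applying $\psi_p\otimes1$ to the second equation and using \eqref{orthogonal}, we get
$$\dot z_p=z_pg_0-g_pz_p$$
with some $g_p\in\End(k^n)$. So $\dot z$ lies in a space of dimension at most $4n^2+5n^2$.
Every orbit therefore meets $Z$ in codimension at least $n^2$. The dimension of $W_z^0$ is linear in $n$,
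and for large $n$ this contradicts Lemma~\ref{parameters}.
\end{proof}

\begin{Cor}\label{nearsummand}
Suppose that $T$ is a direct summand of a representation $X$ in the category $\K'$. Then $\varphi_X$ is
isomorphic to $(\varphi_T\oplus\varphi')+\pi$, where $\varphi'$ is a presentation and $\pi$ has width at most $10$.
\end{Cor}

\begin{proof}
We claim that $\K'(T,X)$ is spanned by elements $f$ for which $\partial f$ has width at most $5$.
Given $f\in\K'(T,X)$, write $\partial f$ as a finite sum of thin elements $\zeta_\nu$ of $\M'(T,X)$.
By Proposition~\ref{four} we have $\zeta_\nu=v_\nu+\partial f_\nu$ with $v_\nu\in V(X)$ and
$f_\nu\in\K(T,X)$. All elements of $V(X)$ have width at most $4$. So $f_\nu\in\K'(T,X)$, the map
$\partial f_\nu$ has width at most $5$, and $\partial(f-\sum f_\nu)=\sum v_\nu$ has width at most $4$.
This proves the claim.

The same holds for $\K'(X,T)$. Indeed, applying $\Hom_A(-,A)$ to the tiles gives a matrix problem over
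$A^{op}$. The transposed maps on the spaces $DX_i$ define a representation $X^*$ of it, and
$\K'(X,T)$ is identified with $\K'(T^*,X^*)$, compatibly with $\partial$ up to sign and with widths.

As $R$ is local, we can now choose $f\in\K'(T,X)$ and $g\in\K'(X,T)$ such that $gf$ is invertible and both
$\partial f$ and $\partial g$ have width at most $5$. Decompose the terms of $X$ as
$\operatorname{im}f\oplus\ker g$. We have $\varphi_Xf=f\varphi_T+\partial f$, and $g\varphi_X=-\partial g$
on $\ker g$. This gives the statement.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{cut}]
Put $\sigma=(a+1)(s+36a^2)$. Let $W$ be a representation of the initial problem with cokernel $X$.
We change the matrix problem step by step, and always discard the tiles $T_i$ with $W_i=0$.

\emph{Step 1: The algorithm.}
If some tile $T$ has size at least $\sigma$, we stop and apply Corollary~\ref{nearsummand} to $T$ and $W$ with
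$\M'=\M$. Suppose that all tiles have size less than $\sigma$. If $\M=0$, then $W$ is a direct sum of tiles,
and (a) holds. Otherwise take $\M'=\M^2$, and let $\xi=\xi_1\in\M(T_i,T_j)$.

For a representation $Y$, let $x_Y:Y_i\to Y_j$ be the coefficient of $\xi$ in $\mu_Y$ modulo $\M'$.
Let $\epsilon:\rad\K(T_i,T_j)\to k$ be defined by $\partial h\equiv\epsilon(h)\xi$ modulo $\M'$.
Write $f\in\K(Y,Y')$ as $\sum_l1_{T_l}\otimes f_l$ plus a radical element, and let $f^{\rm rad}$ be the component
of the latter from $T_i$ to $T_j$. The coefficient of $\xi$ in $\partial f$ is
\begin{equation}\label{coefficient}
x_{Y'}f_i-f_jx_Y+(\epsilon\otimes1)(f^{\rm rad}).
\end{equation}
Put $x=x_W$. If $\epsilon=0$, then by \eqref{coefficient} the category $\K'$ is, modulo a nilpotent ideal, the
category of representations of the quiver whose vertices are the tiles and whose only arrow is $i\to j$.
There are four cases.

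(i) $\epsilon\neq0$. Choose $h$ with $\epsilon(h)=1$. The element $f=1+h\otimes x$ is invertible in $\K(W,W)$,
and $f\varphi_Wf^{-1}=\varphi_W-(\partial f)f^{-1}$ is again a representation. By \eqref{coefficient} its
coefficient of $\xi$ is zero. We replace $W$ by it, and apply Lemma~\ref{newproblem} to the same tiles.

(ii) $\epsilon=0$ and $i\neq j$. We apply Lemma~\ref{newproblem} to the old tiles and the representation on
$T_i\oplus T_j$ given by $\mu=\xi$. Complements to the kernel and the image of $x$ make $W$ a representation of
the new problem.

In the remaining cases $\epsilon=0$ and $i=j$. Put $n=\lceil\sigma/|T_i|\rceil$.

(iii) All cyclic subspaces for $x$ have dimension less than $n$. Then $x$ has finitely many eigenvalues and is a
direct sum of Jordan blocks $J$ of size less than $n$. We apply Lemma~\ref{newproblem}, replacing $T_i$ by the
representations with $\mu=\xi\otimes J$ for these blocks.

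(iv) There is a vector $v$ such that $v,xv,\dots,x^{n-1}v$ are independent. Choose a linear form $w$ on $W_i$
which is $1$ on the last of these vectors and $0$ on the others. Their span is complementary to
$W'=\bigcap_{l<n}\ker wx^l$, and $x$ maps $W'\cap\ker wx^n$ into $W'$. So a change of $x$ of rank at most $2$
splits off a nilpotent Jordan block $J$ of size $n$. Let $T$ be the representation on $T_i\otimes k^n$ with
$\mu=\xi\otimes J$. After a change of width at most $2$ in $\varphi_W$, Corollary~\ref{nearsummand} applies to
$T$ and $W$, and we stop.

\emph{Step 2: Termination.}
Consider the finitely many vectors $(n_l)$ of non-negative integers with $\sum n_l|T_l|\leq2\sigma$. Call
$\sum n_ln_{l'}\dim\M(T_l,T_{l'})$ the norm of such a vector, and let $\nu_p$ be the number of vectors of norm $p$.
In the cases (i)--(iii), each vector for the new problem lies over a vector $(n_l)$ for the old one, and has
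norm smaller by $n_in_j$. At most one vector lies over $(n_l)$ if $n_in_j=0$. There are old vectors with
$n_in_j\neq0$; let $p$ be their largest norm. Then $\nu_p$ decreases, and no $\nu_{p'}$ with $p'>p$ increases.
Hence the algorithm stops.

\emph{Step 3: Return to modules.}
If we have not obtained (a), we have found $T$ with $\sigma\leq|T|<2\sigma$ such that $X$ is the cokernel of
$(\varphi_T\oplus\varphi')+\pi$, where $\pi$ has width at most $12$. By (P2) the endomorphism algebra of the presentation
$T$ is contained in the local algebra $\K'(T,T)$. So $T$ is a minimal presentation, and
$$\sigma/(a+1)\leq\dim\coker\varphi_T\leq2a\sigma.$$

Factor out the projections of the image of $\pi$ to the two summands. This gives a submodule $U\subseteq X$ of
dimension at most $24a$ and a decomposition $X/U=\bar L\oplus\bar C$, where $\bar L$ is the quotient of
$\coker\varphi_T$ by a submodule of dimension at most $12a$. Extend the injective envelope $U\to I$ to $X$, and let
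$X'$ be the kernel. Then $X'$ embeds in $X/U$ with codimension at most $\dim I\leq24a^2$.
Put $L=X'\cap\bar L$ and $C=X'\cap\bar C$. The submodule $L\oplus C$ of $X$ has codimension at most
$48a^2+24a\leq c$, and $s\leq\dim L\leq2a\sigma\leq cs$.
\end{proof}

\section{The Hom order is the asymptotic degeneration order}\label{asymptotic}

\subsection{Approximating rank functions}
The next lemma holds for any algebra. It removes a small multiple of a module from a rank function.
The construction is modelled on Crawley-Boevey's formula \cite{CB96} for the asymptotic rank of a general homomorphism.

\begin{Lemma}\label{remove}
Let $\lambda$ be a rank function, let $X$ be a large module on which every $F\in\mathcal F$ with $\lambda(F)=0$
vanishes, and let $L\to X$ be a homomorphism from a module $L$. Given modules $G_0,\dots,G_m$, there are
$\varepsilon>0$, a rank function $\lambda'$ and integers $n_i$ such that
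$$\lambda'(G_i)=\lambda(G_i)-\varepsilon n_i,\qquad\rk\bigl(t_{G_i}(L)\to t_{G_i}(X)\bigr)\leq n_i\leq[L,G_i].$$
\end{Lemma}

\begin{proof}
A subspace $W\subseteq t_G(L)$ generates a subfunctor $\langle W\rangle$ of $t_G$, which belongs to $\mathcal F$.
For $\varepsilon>0$ put
$$\lambda'(G)=\sup_{W\subseteq t_G(L)}\bigl(\lambda(t_G/\langle W\rangle)-\varepsilon\operatorname{codim}W\bigr).$$

An exact sequence $0\to U\to E\to V\to0$ gives an exact sequence $t_V\to t_E\to t_U\to0$.
Taking preimages of subspaces of $t_U(L)$ shows that $\lambda'(U)\leq\lambda'(E)$.
Given $W\subseteq t_E(L)$, let $W_V$ be its preimage in $t_V(L)$ and $W_U$ its image in $t_U(L)$. Then
$\operatorname{codim}W=\operatorname{codim}W_V+\operatorname{codim}W_U$, and
$$t_V/\langle W_V\rangle\to t_E/\langle W\rangle\to t_U/\langle W_U\rangle\to0$$
is exact. Hence $\lambda'(E)\leq\lambda'(U)+\lambda'(V)$. For a split sequence, direct sums of subspaces give
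the opposite inequality. So $\lambda'$ is a rank function.

Fix $G=G_i$. The function $w\mapsto\lambda(\langle w\rangle)$ on $t_G(L)$ is subadditive and invariant under
non-zero scalars, so its zeros form a subspace $W_0$. The span of the elements with $\lambda(\langle w\rangle)<\kappa$
is independent of $\kappa$ for small $\kappa>0$. On this span the function is bounded by $\kappa[L,G]$ for all
small $\kappa$, so the span is $W_0$. Thus there is $\kappa>0$ with $\lambda(\langle w\rangle)\geq\kappa$ for all $w\notin W_0$.

If $\varepsilon[L,G]\leq\kappa$, the supremum is therefore attained at $W_0$. We take $\varepsilon$ this small for all $i$
and put $n_i=\operatorname{codim}W_0$. As $\langle W_0\rangle$ vanishes on $X$, the space $W_0$ maps to zero in
$t_G(X)$, which gives the lower bound for $n_i$.
\end{proof}

\begin{Prop}\label{approximation}
Let $A$ be tame. If real numbers $\gamma_i$ satisfy $\sum_{i=1}^m\gamma_i[X,G_i]\geq0$ for all modules $X$,
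then $\sum_{i=1}^m\gamma_i\lambda(G_i)\geq0$ for every rank function $\lambda$.
\end{Prop}

\begin{proof}
The rank functions with $\lambda(DA)=1$ form a compact set for pointwise convergence. Suppose that the sum has a
negative minimum $-\gamma_0$ on this set, attained at $\lambda$. Put $G_0=DA$. Then
$\sum_{i\geq0}\gamma_i\lambda'(G_i)\geq0$ for every rank function $\lambda'$, with equality for $\lambda$.

By Section~\ref{rankfunctions} there is a non-zero large module $X$ as in Lemma~\ref{remove}.
Let $L\subseteq X$ be given by Theorem~\ref{cut}, for an integer $s$ with
$\gamma_0s>ac\sum_{i\geq0}|\gamma_i|\dim G_i$. The integers $n_i$ of Lemma~\ref{remove} satisfy
$\sum_{i\geq0}\gamma_in_i\leq0$. On the other hand
$$\sum_{i\geq0}\gamma_i[L,G_i]\geq\gamma_0\dim L>0.$$
In case (a) of the theorem we have $n_i=[L,G_i]$. In case (b) we have $\dim L\geq s$, and
$|n_i-[L,G_i]|\leq ac\dim G_i$ by \eqref{tor}. Both cases are contradictory.
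\end{proof}

By convex separation, the proposition says that every rank function of a tame algebra is a pointwise limit of
multiples of functions $[X,-]$. For algebras over finite fields an approximation problem of this kind was
raised in \cite[Question 1]{El}.

\subsection{The first main theorem}
The first step below is the usual duality between an ordered group and its states; compare \cite{GH}.

\begin{proof}[Proof of Theorem~\ref{main1}]
(3) implies (2). If (2) holds, then $n[X,M]+r_n[X,A]\leq n[X,N]+r_n[X,S]$ for all $n$, which gives (1).
Assume (1).

\emph{Step 1: A relation with a common summand.}
Let $\Gamma$ be the split Grothendieck group of the module category, tensored with $\mathbb Q$.
Let $\Gamma_0$ be the subspace spanned by the elements $\gr X-X$; it contains $M-N$.
Let $\Gamma_+\subseteq\Gamma_0$ consist of the non-negative multiples of the elements $U+V-E$, for exact sequences
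$0\to U\to E\to V\to0$. Taking direct sums of sequences shows that $\Gamma_+$ is a convex cone.
It contains all $\gr X-X$, and in particular $u:=S-A$. For $n=\dim X$ we have
$$nu-(\gr X-X)=(\gr\Omega X-\Omega X)+(X+\Omega X-A^n)\in\Gamma_+.$$
Hence $p(y)=\inf\{r\in\mathbb Q_{\geq0}\mid ru-y\in\Gamma_+\}$ is a finite sublinear function on $\Gamma_0$.
By the Hahn-Banach theorem there is a $\mathbb Q$-linear map $\lambda:\Gamma\to\mathbb R$ with $\lambda\leq p$ on
$\Gamma_0$ and $\lambda(M-N)=p(M-N)$. It is non-negative on $\Gamma_+$.

Let $U\subseteq E$ have simple quotient $V$. The pullback of $A\to V$ gives an exact sequence
$0\to K_V\to U\oplus A\to E\to0$, where $K_V$ is the kernel of a fixed epimorphism $A\to V$. So
$\lambda(U)\leq\lambda(E)+\lambda(K_V)-\lambda(A)$. There are only finitely many simple modules, and therefore
$\lambda+\kappa\dim$ is a rank function for large $\kappa$. Proposition~\ref{approximation} gives
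$\lambda(M)\leq\lambda(N)$, whence $p(M-N)=0$.

So for every $\varepsilon>0$ there are integers $n>0$ and $0\leq r<\varepsilon n$, and an exact sequence with
$n(N-M)+ru=U+V-E$. By the Krull-Schmidt theorem,
\begin{equation}\label{catalyst}
M^n\oplus A^r\oplus E\;\lext\;M^n\oplus A^r\oplus U\oplus V\;\cong\;N^n\oplus S^r\oplus E.
\end{equation}

\emph{Step 2: Removing the common summand.}
Let $r_j$ be the least non-negative integer such that $M^j\oplus A^{r_j}\lext N^j\oplus S^{r_j}$. It exists, since
$$M\oplus A^d\lext M\oplus N\oplus\Omega N\lext N\oplus S^d$$
for $d=\dim N$. The sequence $r_j$ is subadditive, so $r_j/j$ converges.
We add $\Omega E$ to both sides of \eqref{catalyst}, apply the relation $j$ times, and use \eqref{unit} at both ends.
This gives $r_{jn}\leq jr+\dim E$. So the limit is at most $\varepsilon$, and (3) follows.
\end{proof}

\subsection{Triangle degeneration and an example}
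Recall from \cite{SZ2} that in a triangulated category $M\leq_{\Delta+\mathrm{nil}}N$ means that there is a distinguished
triangle $Z\to Z\oplus M\to N\to Z[1]$ whose component $Z\to Z$ is nilpotent.

\begin{Cor}\label{stable}
Let $A$ be tame and self-injective with non-singular Cartan matrix, for example a tame block of a group algebra.
Let $M$ and $N$ have the same composition factors. Then $M\lhom N$ if and only if there are integers $r_n=o(n)$ with
$M^n\leq_{\Delta+\mathrm{nil}}N^n\oplus S^{r_n}$ in the stable module category.
\end{Cor}

\begin{proof}
The degenerations in Theorem~\ref{main1} are given by exact sequences as in \cite{Z00}, in which the endomorphism of $Z$
can be taken nilpotent by Fitting's lemma. They induce the required triangles. Conversely, such a triangle gives an
exact sequence
$$0\to Z\oplus P'\to Z\oplus M^n\oplus P\to N^n\oplus S^{r_n}\to0$$
with $P$ and $P'$ projective. Comparing composition factors we get $P\cong P'\oplus A^{r_n}$. Hence
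$M^n\oplus A^{r_n}\lhom N^n\oplus S^{r_n}$, and we let $n$ tend to infinity.
\end{proof}

\begin{Example}\label{example}
Let $A$ be the gentle, hence tame, algebra with arrows $\alpha_1,\alpha_2:1\to2$ and $\beta_1,\beta_2:2\to3$ and
relations $\beta_1\alpha_1=\beta_2\alpha_2=0$. Let $U_q$ and $V_q$ be the modules of dimension vectors $(1,1,0)$ and $(0,1,1)$
on which the two parallel arrows act by $1$ and $q$. Let $M$ be the module of dimension vector $(1,2,1)$ for which
$\alpha_1,\alpha_2$ form a basis of $k^2$ and $\beta_i=\det(\alpha_i,-)$. Letting $\alpha_2$ tend to $q\alpha_1$ shows that
$M\ldeg U_q\oplus V_q$. For fixed $X$, the numbers $[X,U_q]$ and $[X,V_q]$ take their least values for almost all $q$.
So $M\lhom N:=U_1\oplus V_q$ for every $q$.

Consider the open set of modules of dimension vector $(n,2n,n)$ with $\alpha_i$ injective and $\beta_i$ surjective.
If $\sigma_i$ is a right inverse of $\beta_i$, then $\det(\alpha_1\;\sigma_1)/\det(\alpha_2\;\sigma_2)$ is a well defined
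invariant regular function on this set. It is $1$ on $M^n$ and, for $q\neq0$, it is $q^n$ on $N^n$.
If $q\neq0$ is not a root of unity, then $M^n$ does not degenerate to $N^n$ for any $n\geq1$.
\end{Example}

\section{The Hom order is given by finitely many conditions}\label{finite}

We shall cut a module by Theorem~\ref{cut} and exchange the piece for a smaller or a larger one which can be glued in
the same way. The argument resembles the pumping lemma for finite automata.

\subsection{Factorisation through indecomposable modules}
Let $Y,Y',T$ be modules and let $\ell$ be a linear form on $\Hom_A(Y,Y')$. We write $\rk_T\ell$ for the rank of the
bilinear form $(g,f)\mapsto\ell(gf)$ on $\Hom_A(T,Y')\times\Hom_A(Y,T)$. The following is a truncated form of the
Baur-Monk invariants used in the model theory of modules \cite{Pr}.

\begin{Def}
We write $T\equiv_qT'$ if $\min(q,\rk_T\ell)=\min(q,\rk_{T'}\ell)$ for all modules $Y,Y'$ of dimension at most $q$ and
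all linear forms $\ell$ on $\Hom_A(Y,Y')$.
\end{Def}

We need a theorem of Derksen, Klep, Makam and Vol\v ci\v c \cite[Theorem 5.2]{DKMV}: two $h$-tuples $(C_j)$ and $(C'_j)$ of
$n\times n$ matrices are in one $GL_n\times GL_n$-orbit if $\sum C_j\otimes E_j$ and $\sum C'_j\otimes E_j$ have the same rank
for all $hn\times hn$ matrices $E_j$.

\begin{Lemma}\label{factor}
For each $e\geq1$ one can compute $q$ such that, whenever $T\equiv_qT'$, a homomorphism between modules of dimension at most $e$
factors through $T$ if and only if it factors through $T'$.
\end{Lemma}

\begin{proof}
Put $h=e^2$, $b_i=(5h)^i$, $n=hb_h$ and $q=ehn^2+1$, so that $q\geq b_{h+1}$. Let $Y,Y'$ have dimension at most $e$, and put
$H=\Hom_A(Y,Y')$, $U=\Hom_A(T,Y')$ and $V=\Hom_A(Y,T)$. Let $\Lambda_i\subseteq DH$ be spanned by the forms with
$\rk_T\ell<b_i$. As $\dim H\leq h$, there is $i\leq h$ with $\Lambda_i=\Lambda_{i+1}=:\Lambda$.
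The common left and right kernels $U_0$ and $V_0$ of the forms in $\Lambda$ have codimension at most $hb_i$.

We claim that the set of maps factoring through $T$ is stable under translation by $\Lambda^\perp\subseteq H$.
Given $g\in U$ and $f\in V$, put $U_1=\{g'\in U_0\mid g'f=0\}$ and $V_1=\{f'\in V_0\mid gf'=0\}$.
On $U_1\times V_1$ every $\ell\notin\Lambda$ has rank at least $b_{i+1}-2hb_i-2h\geq h$.
The left kernels of these forms are parametrised by $\mathbb P(DH/\Lambda)$, which has dimension less than $h$.
So they do not cover $U_1$, and there is $g'\in U_1$ with $g'V_1=\Lambda^\perp$.
The claim follows from $(g+g')(f+f')=gf+g'f'$.

The set of maps factoring through $T$ is therefore the preimage in $H$ of the set of values of the bilinear map
$U/U_0\times V/V_0\to D\Lambda$. After adding zeros, this map is an $h$-tuple $(C_j)$ of $n\times n$ matrices.
For $T'$ we get the same space $\Lambda$ and, using the same basis of $\Lambda$, a tuple $(C_j')$.
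The ranks of $\sum C_j\otimes E_j$ and $\sum C'_j\otimes E_j$ are less than $q$, and they are the ranks for $T$ and $T'$ of
one linear form on $\Hom_A(Y^{hn},Y'^{hn})$. So they are equal. The two tuples thus lie in one orbit, and the two bilinear
maps have the same values.
\end{proof}

\begin{Lemma}\label{types}
Let $A$ be tame and let $q,d$ be given. There is $n_0$ with the following property. For any indecomposable modules
$T_1,\dots,T_{n_0}$ of strictly increasing dimension there are indices $i,j$ and modules $T^+\equiv_qT_i$ and
$T^-\equiv_qT_j$ such that $\dim T^-<\dim T_j$ and
$$[T^+,G]-[T_i,G]=[T_j,G]-[T^-,G]\quad\text{whenever }\dim G\leq d.$$
\end{Lemma}

\begin{proof}
Let $Y,Y'$ have dimension at most $q$. A form $\ell$ is an element of $DY'\otimes_AY$, and $\rk_T\ell$ is the rank of the map
$\Hom_A(Y,T)\to DY'\otimes_AT$ which it induces. Free presentations of $Y$ and $DY'$ give matrices $\alpha,\beta,\eta$ over $A$,
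of size bounded in terms of $q$ and $a$, such that this map is $\eta_T:\ker\alpha_T\to\coker\beta_T$.
Here the index denotes the action on powers of $T$. Hence
$$\rk_T\ell=\rk\begin{pmatrix}\alpha_T&0\\ \eta_T&\beta_T\end{pmatrix}-\rk\alpha_T-\rk\beta_T.$$
The kernel of a matrix acting on $T$ is the space of homomorphisms to $T$ from the module presented by the matrix.
So there is $e$ such that $\rk_T\ell$ is a sum of at most $e$ terms $\pm[Y'',T]$, with indecomposable modules $Y''$ of dimension
at most $e$ which do not depend on $T$.

Apply (T2) to this $e$. Consider first the indecomposable modules $T$ which are not of the form $B_l(\alpha,n)$.
By \eqref{generic}, each function $T\mapsto\rk_T\ell$ is on them an integral combination, with bounded coefficients,
of finitely many fixed functions: the $\rho_l$, and the $[Y'',-]$ for the finitely many exceptions in (T2).
Only finitely many functions arise in this way, so these modules fall into finitely many classes for $\equiv_q$.
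If $T_i\equiv_qT_j$ with $i<j$, we take $T^+=T_j$ and $T^-=T_i$.

Otherwise, if $n_0$ is large enough, some $T_j$ is of the form $B_l(\alpha,n)$ with $n>e+q+d$.
The rank of $\ell$ for $B_l(\alpha,n')$ is a non-negative integer which depends affinely on $n'\geq e$.
It is thus constant, or at least $q$ for $n'\geq e+q$. We take $i=j$ and $T^\pm=B_l(\alpha,n\pm1)$.
\end{proof}

\subsection{Exchanging a piece of a module}

\begin{Prop}\label{exchange}
Let $A$ be tame. For each $d\geq a$ there is $d_1$ with the following property.
Let $G_0=DA,G_1,\dots,G_m$ have total dimension at most $d$, and put $v(X)=([X,G_i])_{0\leq i\leq m}$.
Then for every non-zero module $X$ there are modules $X^+,X^-,T,T^-$ with $\dim T^-<\dim T\leq d_1$ and
$$v(X^\pm)=v(X)\pm\bigl(v(T)-v(T^-)\bigr).$$
\end{Prop}

\begin{proof}
Put $G=\bigoplus G_i$, $p=acd$ and $e=ac+pa^2d$. Let $q$ be given by Lemma~\ref{factor} and $n_0$ by Lemma~\ref{types}.
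Put $s_1=1$, $s_{j+1}=pcs_j+1$ and $d_1=cs_{n_0}$.
If $v(X)=v(X^-)+v(T)$ for some modules with $0<\dim T\leq d_1$, we take $T^-=0$ and $X^+=X\oplus T$.
We assume that this is not the case.

Let $s$ be one of $s_1,\dots,s_{n_0}$. Then case (b) of Theorem~\ref{cut} holds. Lifting generators of $X/(L\oplus C)$ we get
an exact sequence $\Omega\to L\oplus C\oplus A^c\to X\to0$ with $\dim\Omega\leq ac$.
Fix a decomposition of $L$ into indecomposable modules. For one of its summands $T$, write the sequence as
$$\Omega\xrightarrow{\;(u,w)\;}T\oplus C'\longrightarrow X\longrightarrow0.$$
For any map $u$ starting in $\Omega$, let $I(u)\subseteq\Hom_A(\Omega,G)$ be the space of maps which factor through $u$.
It has dimension at most $p$, and it is the direct sum of its components $I_i(u)\subseteq\Hom_A(\Omega,G_i)$. We have
$$[X,G_i]=[T,G_i]+[C',G_i]-\dim\bigl(I_i(u)+I_i(w)\bigr).$$
So if $u':\Omega\to T'$ satisfies $I(u')+I(w)=I(u)+I(w)$, then $X'=\coker(u',w)$ has
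\begin{equation}\label{replace}
v(X')=v(X)-v(T)+v(T').
\end{equation}
If $L$ had more than $p$ summands, one of them would satisfy $I(u)\subseteq I(w)$. We could then take $T'=0$, against our
assumption. So we may choose $T$ with $s/p\leq\dim T\leq cs$.

We show that \eqref{replace} can be achieved for every $T'\equiv_qT$. Choose $g:T\to G^p$ with $I(gu)=I(u)$.
The annihilator of $I(u)$ is the kernel of $DG\otimes_A\Omega\to DG\otimes_AT$, which has dimension at most $p$.
The module $DG$ has a presentation with at most $ad$ relations. So each element of this kernel already vanishes in
$DG\otimes_AY$, for a submodule $Y\subseteq T$ generated by $u(\Omega)$ and at most $ad$ further elements.
Doing this for a basis, we factor $u$ as $\Omega\xrightarrow{u_0}Y\subseteq T$ with $\dim Y\leq e$ and $I(u_0)=I(u)$.
By Lemma~\ref{factor} the restriction of $g$ to $Y$ factors as $Y\xrightarrow{f}T'\to G^p$.
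Then $u'=fu_0$ satisfies $I(gu)\subseteq I(u')\subseteq I(u_0)$, that is, $I(u')=I(u)$.

For $s=s_1,\dots,s_{n_0}$ we obtain in this way indecomposable modules $T_1,\dots,T_{n_0}$ of strictly increasing dimension
at most $d_1$. Let $i,j,T^+,T^-$ be as in Lemma~\ref{types}. Exchanging $T_i$ for $T^+$ gives $X^+$, and exchanging $T:=T_j$
for $T^-$ gives $X^-$.
\end{proof}

\subsection{The second main theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) We may add $G_0=DA$ to the list, since the original cone is the section $\gamma_0=0$ of the new cone $\mathcal C$.
The vectors $b=v(T)-v(T^-)$ in Proposition~\ref{exchange} belong to a finite set of non-zero integral vectors.
Let $\gamma\in\mathcal C$ be orthogonal to none of them, and let $\varepsilon>0$ be the least of the numbers $|\gamma\cdot b|$.
For each $X\neq0$ one of the modules $X'=X^\pm$ satisfies
$$\gamma\cdot v(X')\leq\gamma\cdot v(X)-\varepsilon,\qquad\dim X'\geq\dim X-d_1.$$
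We can repeat this at least $\dim X/d_1$ times, and $\gamma\cdot v$ is never negative.
So $\gamma\cdot v(X)\geq\varepsilon\dim X/d_1$ for all $X$. Since $[X,G_i]\leq\dim X\dim G_i$, it follows that $\gamma$ is an
interior point of $\mathcal C$.

The boundary of $\mathcal C$ therefore lies in finitely many rational hyperplanes $b^\perp$. The cone $\mathcal C$ is closed and
convex, and $(1,0,\dots,0)$ is an interior point. So it is a union of closed chambers of this arrangement, and hence is
generated by finitely many rational vectors.

(2) Let $d_1$ be given by Proposition~\ref{exchange} for the total dimension $a+2d$, and use the list $DA,M,N$.
Put $s=4acdd_1$ and $d'=cs$. Write
$$\delta(X)=[X,N]-[X,M],\qquad\chi(X)=2d_1\delta(X)+\dim X.$$
Assume that $\delta\geq0$ in dimension at most $d'$, but that $\delta(X)<0$ for some $X$.
Replace $X$ by $X^-$ if $\delta(T)\geq\delta(T^-)$, and by $X^+$ otherwise. In both cases $\delta$ stays negative and the
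integer $\chi$ decreases. Repeating this, we find a module $X$ with $\chi(X)<0$.

Choose such an $X$ of least dimension and apply Theorem~\ref{cut}. In case (a) we have $X=L\oplus C$ and
$\chi(X)\geq\chi(C)\geq0$. In case (b), estimate \eqref{tor} gives $\delta(X)\geq\delta(L)+\delta(C)-2acd$, and so
$$\chi(X)\geq\chi(C)-4acdd_1+s\geq0.$$
Both cases are contradictory.

(3) All constants above are given by explicit formulas, except for $n_0$. Lemma~\ref{types} was applied only to modules
$T_j$ of dimension at most $cs_{n_0}$, and taking $G=DA$ there shows that $\dim T^+\leq2cs_{n_0}$.
For given $n_0$, this bounded case of the lemma is a first order statement about $k$, with the structure constants of $A$ as
parameters. By quantifier elimination for algebraically closed fields we can test it for $n_0=1,2,\dots$, and by
Lemma~\ref{types} the search ends. This computes $d'$. The condition in (2) is again a first order statement, so it can be decided.
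\end{proof}

\begin{Rem}\label{wild}
For a representation of the quiver with $20$ arrows into one sink, the dimensions of the sums of the images of the arrows are
dimensions of finitely presented functors. They are hence linear combinations of finitely many functions $[-,G_i]$.
Sun \cite[Theorem 1]{Sun} proved that the closed cone spanned by the resulting vectors is not polyhedral, over any field.
By duality of cones, Theorem~\ref{main2}(1) fails for these $G_i$.

A fully faithful exact $k$-linear functor $F$ between module categories of finite dimensional algebras has a left adjoint $F'$.
The equalities $[Y,FG_i]=[F'Y,G_i]$ and $[FX,FG_i]=[X,G_i]$ show that the $G_i$ and the $FG_i$ define the same cone.
So Theorem~\ref{main2}(1) fails for every strictly wild algebra. In particular, it characterises the tame algebras among the path
algebras of quivers without oriented cycles.
\end{Rem}

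\end{document}
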